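\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\cons}{^{\mathrm{cons}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

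\begin{document}
\title[Reconstruction without coherence]{Hochster open sets and reconstruction of schemes without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent scheme is determined by its tensor triangulated category of perfect complexes, whose thick tensor ideals correspond to the Hochster open sets. We extend both statements to all schemes whose constructible topology is paracompact Hausdorff, in particular to all locally noetherian schemes, and we show that perfect complexes do not determine separated schemes in general. Next we prove that the unbounded derived category, as a tensor triangulated category, determines the underlying space of every scheme, and the scheme itself if it is quasi-separated. Finally we construct two non-isomorphic schemes whose unbounded derived categories are equivalent, even as symmetric monoidal $\infty$-categories.
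\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classification of thick subcategories of perfect complexes, begun by Hopkins~\cite{Hopkins} and Neeman~\cite{NeemanChrom}, was established by Thomason~\cite{Thomason} for the tensor ideals over any coherent (quasi-compact and quasi-separated) scheme $X$. Balmer~\cite{Balmer02,Balmer05} deduced that a topologically noetherian scheme can be recovered from the tensor triangulated category $\Perf(X)$, and Buan, Krause and Solberg~\cite{BKS} extended this to coherent schemes. Kock and Pitsch~\cite{KP} gave a point-free treatment of both theorems: the thick tensor ideals form the Hochster dual of the Zariski frame of $X$, and the structure sheaf is obtained from endomorphisms of the unit.

Later versions allow more general geometric objects. Bhatt~\cite{Bhatt} proved Tannaka duality for coherent algebraic spaces, using $\infty$-categorical enhancements, and Chedalavada~\cite{Ched} studies reconstruction for spectral schemes. The abelian category of quasi-coherent sheaves is known to determine any quasi-separated scheme, by work of Gabriel, Rosenberg and Gabber~\cite{Brandenburg}. That theorem does not apply to derived equivalences, which are not assumed to respect the hearts. On the triangulated side, the reconstruction theorems known to us all require coherence.

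In this paper we determine how much survives without it. A scheme is quasi-separated when its constructible topology is Hausdorff, and coherent when this topology is compact Hausdorff. We call it \emph{paracoherent} when the constructible topology is paracompact Hausdorff. All locally noetherian schemes are paracoherent, and so are all quasi-separated schemes with a countable affine cover. Our first result is the following (Theorems~\ref{thm frame} and~\ref{thm perf}).

\begin{theorem*}
Let $X$ be a paracoherent scheme. The closed thick tensor ideals of $\Perf(X)$ form a frame isomorphic to the frame of Hochster open sets of $X$, and the scheme $(X,\cO_X)$ can be reconstructed from the tensor triangulated category $\Perf(X)$.
\end{theorem*}

Closedness is a categorical condition which is automatic when $X$ is coherent, so this contains the two theorems recalled above. Paracompactness cannot be dropped. The affine space of uncountable dimension has the same perfect complexes as the complement of its origin (Proposition~\ref{prop punctured}).

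To go further we pass to the category $\Dqc(X)$ of all complexes with quasi-coherent cohomology. We no longer use compact objects, and work with ring objects instead (Theorem~\ref{thm big}).

\begin{theorem*}
Let $X$ and $Y$ be arbitrary schemes. Every tensor triangulated equivalence $\Dqc(X)\simeq\Dqc(Y)$ induces a homeomorphism $X\to Y$. It underlies an isomorphism of schemes if $X$ is quasi-separated, or if $X$ and $Y$ are reduced.
\end{theorem*}

One would like to conclude that every scheme is determined by its derived category. This is false, and an enhancement does not help (Theorem~\ref{thm counter}).

\begin{theorem*}
Over any field there are non-isomorphic schemes $X$ and $X'$ such that $\Dqc(X)$ and $\Dqc(X')$ are equivalent as tensor triangulated categories, and even as symmetric monoidal stable $\infty$-categories.
\end{theorem*}

The two schemes differ in one of their infinitely many charts. The difference is absorbed by a homotopy coherent derivation, built from the poset of equivalence relations on the set of charts. The two schemes have the same reduction, and we do not know whether $\Dqc(X)$ always determines $X_{\mathrm{red}}$.

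We also settle a question left open in~\cite{KP}. There the Zariski frame of a ring $R$ is realized by the localizing subcategories $\Loc(R_f\mid f\in I)$, and it is suspected that meets in this frame need not be intersections. Proposition~\ref{prop meet} confirms this.

\section{Preliminaries}

\subsection{Supports and the constructible topology}

Tensor products, direct images and sections of complexes are derived. The unit $\cO_X$ is written $\one$. A complex is perfect if it is locally isomorphic to a bounded complex of finite free modules; no global bound is imposed. The category $\Dqc(X)$ is the homotopy category of a symmetric monoidal stable $\infty$-category $\cD(X)$, which satisfies Zariski descent. We use $\cD(X)$ in proofs, but our reconstruction procedures involve only the tensor triangulated structure.

For $x\in X$, let $k(x)$ denote also the direct image of the residue field along the affine morphism $\Spec k(x)\to X$. For $F\in\Dqc(X)$, the complex $F\otimes k(x)$ is a sum of shifts of $k(x)$. We put
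\[
\supp F=\{x\in X\mid F\otimes k(x)\neq0\}.
\]
Then $\supp k(x)=\{x\}$ and $\supp(F\otimes G)=\supp F\cap\supp G$.

An open set is \emph{retrocompact} if it meets every affine open set in a quasi-compact set. We call its complement a \emph{basic} closed set. Supports of perfect complexes are basic. A \emph{Hochster open set} is a union of basic closed sets. If $j\colon U\to X$ is a retrocompact open set, then $j_*$ preserves $\Dqc$ and satisfies the projection formula, and $\Dqc(U)$ is the Verdier quotient of $\Dqc(X)$ by the kernel of $j^*$.

A subset of $X$ is open in the \emph{constructible topology} $X\cons$ if it is a union of sets $V(g_1,\dots,g_r)\subset V$, with $V$ affine open and $g_i\in\cO_X(V)$. Coherent open subschemes are compact Hausdorff in this topology. It follows that $X\cons$ is Hausdorff if and only if $X$ is quasi-separated. An open subset of $X\cons$ which is stable under generization is Zariski open \cite[Tag 0903]{Stacks}.

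\subsection{Perfect complexes on coherent schemes}

Let $V$ be a coherent scheme, $U\subset V$ a quasi-compact open set and $Z\subset V$ a basic closed set. We use the following results.

\begin{enumerate}
\item[(T1)] There is a perfect complex with support $Z$ \cite[Lemma 3.4]{Thomason}. Every map from a perfect complex to an object of $\Dqc(V)$ acyclic off $Z$ factors through a perfect complex acyclic off $Z$. This combines \cite[Theorem 6.8]{Rouquier} and \cite[Lemma 2.3]{NeemanTTY}.
\item[(T2)] A perfect complex on $U$, acyclic off $Z$ and of class zero in $K_0(U\text{ on }Z\cap U)$, is the restriction of a perfect complex on $V$ acyclic off $Z$ \cite[5.2.2]{TT}.
\item[(T3)] Non-connective $K$-theory with supports in $Z$ has the Mayer--Vietoris property for quasi-compact open sets, and there is a fibre sequence \cite[7.4, 8.1]{TT}
\[
K(V\text{ on }Z\setminus U)\to K(V\text{ on }Z)\to K(U\text{ on }Z\cap U).
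\]
\item[(T4)] Let $E$ and $G$ be perfect and let $f\colon E\to F$ be a map in $\Dqc(V)$ with $f\otimes k(x)=0$ for all $x\in\supp G$. Then $G\otimes f^{\otimes m}=0$ for some $m$ \cite[Theorems 3.6, 3.8]{Thomason}.
\end{enumerate}

\section{Reconstruction from perfect complexes}

\subsection{Paracoherent schemes}

\begin{definition}
A scheme $X$ is \emph{paracoherent} if $X\cons$ is paracompact Hausdorff. Equivalently, $X$ is quasi-separated and $X\cons$ is a disjoint union of compact open subsets.
\end{definition}

The two conditions agree because a paracompact locally compact Hausdorff space is a disjoint union of $\sigma$-compact open subsets, and $X\cons$ has a basis of compact open sets.

Suppose a quasi-separated scheme has a well-ordered affine cover $(V_\beta)$ such that each $V_\beta\cap\bigcup_{\gamma<\beta}V_\gamma$ is quasi-compact. The sets $V_\beta\setminus\bigcup_{\gamma<\beta}V_\gamma$ then show that it is paracoherent. This applies to covers indexed by $\N$, and to any affine cover of a scheme whose underlying space is locally noetherian.

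\begin{lemma}\label{lem strat}
Let $X$ be paracoherent. There are a well-ordered set $\Lambda$, a partial order $\preceq$ on $\Lambda$ contained in the well-order, and a map $\pi\colon X\to\Lambda$, such that for each $\beta$ the set $\{\gamma\mid\gamma\preceq\beta\}$ is finite and
\[
U_\beta=\{x\mid\pi(x)\preceq\beta\}
\]
is a quasi-compact open set.
\end{lemma}

\begin{proof}
Write $X\cons=\coprod_{i\in I}C_i$ with $C_i$ compact open, and choose quasi-compact Zariski open sets $W_i\supset C_i$. Call $J\subset I$ saturated if $\bigcup_{j\in J}W_j=\bigcup_{j\in J}C_j$. This union is then Zariski open and closed in $X\cons$, hence retrocompact. Each $W_i$ meets only finitely many $C_j$, so each $i$ lies in a countable saturated set $J_i$.

Well-order $I$, and for each $i$ in turn list the sets $W_j$, $j\in J_i$, in a sequence of length at most $\omega$. This gives a well-ordered cover $(V_\beta)_{\beta\in\Lambda}$. Each $\bigcup_{\gamma<\beta}V_\gamma$ is the union of the open set attached to a saturated set and of finitely many $W_j$, so it is retrocompact.

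Let $\pi(x)$ be the least $\beta$ with $x\in V_\beta$. The fibres of $\pi$ are open in $X\cons$, so $\pi(V_\beta)$ is finite. Let $\preceq$ be the order generated by the relations $\gamma\preceq\beta$ for $\gamma\in\pi(V_\beta)$. By transfinite induction each $\beta$ has finitely many predecessors, and $U_\beta=\bigcup_{\gamma\preceq\beta}V_\gamma$.
\end{proof}

Until the end of Subsection~\ref{ss points}, $X$ is paracoherent and $\pi$ is fixed. The preimage of any down-set for $\preceq$ is a retrocompact open set. Hence the sets $Z_\beta=\{x\mid\beta\preceq\pi(x)\}$ are basic closed sets. They cover $X$, and each quasi-compact open set meets only finitely many of them.

We now extend (T1) to $X$. The obstruction to extending a perfect complex over one more open set lies in $K_0$. To get past limit ordinals, we carry along a null-homotopy of this obstruction.

\begin{proposition}\label{prop ext}
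Let $Z\subset X$ be a basic closed set, let $E$ be perfect, and let $G\in\Dqc(X)$ be acyclic off $Z$. Every map $E\to G$ factors through a perfect complex with support exactly $Z$. In particular, every basic closed set is the support of a perfect complex.
\end{proposition}

\begin{proof}
Fix a representative of the map in $\cD(X)$. For a quasi-compact open set $W$, let $\cF(W)$ be the space of the following data:
\begin{itemize}
\item a factorization $E|_W\to E'\to G|_W$, with $E'$ perfect of support $Z\cap W$;
\item a path from $[E']$ to $0$ in $\Omega^\infty K(W\text{ on }Z\cap W)$.
\end{itemize}
By descent and (T3), $\cF$ has the Mayer--Vietoris property. We claim that $\cF(V)\to\cF(U)$ is surjective on $\pi_0$ for every inclusion $j\colon U\to V$ of quasi-compact open sets.

Take a point of $\cF(U)$, work on $V$, and put $Z'=(Z\cap V)\setminus U$. The object $G'=G\times_{j_*j^*G}j_*E'$ is acyclic off $Z$, and $E\to G'\to G$ extends the given factorization. By (T2), $E'$ extends to a perfect complex $E_0$ acyclic off $Z$, which maps to $j_*E'$. The cone of $G'\to j_*E'$ is acyclic off $Z'$. By (T1), the map from $E_0$ to this cone factors through a perfect complex $C_0$ acyclic off $Z'$. Thus the fibre $E_1$ of $E_0\to C_0$ has a map $E_1\to G'$ which is invertible over $U$.

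The cone $C$ of this map is acyclic off $Z'$, so $E\to C$ factors through a perfect complex $C_1$ acyclic off $Z'$. Then $E_2=G'\times_CC_1$ is perfect and acyclic off $Z$, and $E\to E_2\to G$ extends the given factorization.

By (T3), the obstruction to extending the path is an element of $K_0(V\text{ on }Z')$. Adding to $E_2$ a perfect summand acyclic off $Z'$ changes the obstruction by the class of that summand, so we can make it vanish. Finally we add $C_2\oplus\Sigma C_2$ with $\supp C_2=Z'$, to obtain the required support. This proves the claim.

For an arbitrary open set $W$, let $\cF(W)$ be the limit of $\cF$ over the quasi-compact open subsets of $W$. Put $X_{<\beta}=\bigcup_{\gamma<\beta}U_\gamma$. The tower $\cF(X_{<\beta})$ starts with a point and is continuous at limit ordinals. Since $X_{<\beta}\cap U_\beta$ is quasi-compact, each successor map is a base change of $\cF(U_\beta)\to\cF(X_{<\beta}\cap U_\beta)$, and so is surjective on $\pi_0$. Hence $\cF(X)$ is not empty, and a point of it glues to the desired factorization.
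\end{proof}

\subsection{The frame of closed ideals}

Let $\T$ be an essentially small tensor triangulated category. By an \emph{ideal} we mean a thick tensor ideal, and $\langle-\rangle$ denotes the ideal generated by a collection of objects.

\begin{definition}
A family $(E_i)$ in $\T$ is \emph{locally finite} if, for every choice of integers $n_i\geq0$, there is an object having each $E_i^{\oplus n_i}$ as a direct summand.
\end{definition}

\begin{lemma}
A family in $\Perf(X)$ is locally finite if and only if each quasi-compact open set meets $\supp E_i$ for only finitely many $i$. In that case $\bigoplus E_i$ is perfect, and is both the coproduct and the product of the family.
\end{lemma}

\begin{proof}
If the condition on supports holds, the sums $\bigoplus E_i^{\oplus n_i}$ are locally finite sums, so they are perfect and agree with the products. Conversely, suppose that infinitely many supports meet a quasi-compact open set $U$, and choose the $n_i$ unbounded along these indices. For perfect $F$, the total dimension of $H^*(F\otimes k(x))$ is bounded on $U$. So $F$ cannot have all the $E_i^{\oplus n_i}$ as summands.
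\end{proof}

\begin{definition}\label{def closed}
An ideal $\cI$ of $\T$ is \emph{closed} if
\begin{enumerate}
\item it contains the coproduct of any locally finite family of its objects, whenever this coproduct exists;
\item $\cI=\bigcap_n\langle\cI,E_n\rangle$ for every locally finite family $(E_n)_{n\in\N}$.
\end{enumerate}
\end{definition}

If $X$ is coherent, almost all members of a locally finite family are zero, and every ideal of $\Perf(X)$ is closed.

\begin{theorem}\label{thm frame}
Let $X$ be paracoherent. The assignments
\[
\cI\longmapsto\supp\cI=\bigcup_{E\in\cI}\supp E,\qquad Y\longmapsto\{E\mid\supp E\subset Y\}
\]
are inverse isomorphisms between the poset of closed ideals of $\Perf(X)$ and the frame of Hochster open sets of $X$.
\end{theorem}

\begin{proof}
The ideal attached to $Y$ is closed, as one sees by taking supports, and its support is $Y$ by Proposition~\ref{prop ext}. It remains to show that a closed ideal $\cI$ contains every $E$ with $\supp E\subset\supp\cI$.

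Let $h(\beta)$ be the number of $\gamma\preceq\beta$, and put $X_n=\{x\mid h(\pi(x))\leq n\}$. These retrocompact open sets exhaust $X$, and $X_0=\emptyset$. Starting from $E_0=E$, we construct perfect complexes with
\[
\supp E_n\subset\supp E\setminus X_n,\qquad E_{n-1}\in\langle\cI,E_n\rangle .
\]
The family $(E_n)$ is then locally finite, and condition (2) gives $E\in\cI$.

Suppose $E_{n-1}$ is constructed, and let $h(\beta)=n$. By compactness in $X\cons$, there is $F_\beta\in\cI$ whose support contains $\supp E_{n-1}\cap U_\beta$. This last set lies in $\pi^{-1}(\beta)$. After tensoring with a complex of support $Z_\beta$, we may therefore assume $\supp F_\beta\subset Z_\beta$.

As in Thomason's proof, let $\zeta\colon J\to\one$ be the fibre of the coevaluation $\one\to F_\beta\otimes F_\beta^\vee$. We have $\zeta\otimes k(x)=0$ on $\supp F_\beta$, so by (T4) the map $E_{n-1}\otimes\zeta^{\otimes m}$ vanishes on $U_\beta$ for some $m$. Its cone $S_\beta$ lies in $\langle F_\beta\rangle$, and $E_{n-1}\to S_\beta$ is a split monomorphism on $U_\beta$.

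The family $(S_\beta)_{h(\beta)=n}$ is locally finite, so $S=\prod S_\beta=\bigoplus S_\beta$ lies in $\cI$. The fibre $\varphi\colon H\to E_{n-1}$ of $E_{n-1}\to S$ vanishes on each of these $U_\beta$. Together with $X_{n-1}$ they cover $X_n$, and $E_{n-1}$ is acyclic on $X_{n-1}$, which contains all the overlaps. Hence
\[
\Hom_{X_n}(H,E_{n-1})=\prod_{h(\beta)=n}\Hom_{U_\beta}(H,E_{n-1}),
\]
and $\varphi$ vanishes on $X_n$. So $\varphi$ factors through the fibre of $E_{n-1}\to j_*j^*E_{n-1}$, where $j\colon X_n\to X$. By Proposition~\ref{prop ext} it factors through a perfect complex $E_n$ with support $\supp E_{n-1}\setminus X_n$. Modulo $\langle\cI,E_n\rangle$ the map $\varphi$ is both invertible and zero, whence $E_{n-1}\in\langle\cI,E_n\rangle$.
\end{proof}

\subsection{Points and structure sheaf}\label{ss points}

Balmer's spectrum is in general too large. For an infinite disjoint union of points, for instance, every ultrafilter defines a prime. We select a subspace.

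\begin{definition}
A prime ideal of $\T$ is \emph{geometric} if it satisfies condition (1) of Definition~\ref{def closed} and contains almost all members of every locally finite family. Let $\Spec_g\T$ be the set of geometric primes, with the sets $\{\cP\mid E\in\cP\}$ as a basis of open sets. Following Balmer, we equip it with the sheaf associated to
\[
U\longmapsto\End_{\T/\T_U}(\one),\qquad\T_U=\bigcap_{\cP\in U}\cP .
\]
\end{definition}

\begin{theorem}\label{thm perf}
For a paracoherent scheme $X$, the map $x\mapsto\cP_x=\{E\mid x\notin\supp E\}$ is an isomorphism of ringed spaces $X\simeq\Spec_g\Perf(X)$.
\end{theorem}

\begin{proof}
Each $\cP_x$ is geometric. Conversely, a geometric prime $\cP$ is closed. Put $W=X\setminus\supp\cP$. By Theorem~\ref{thm frame}, $E\notin\cP$ if and only if $\supp E$ meets $W$. Complexes with supports $Z_\beta$ form a locally finite family, so $W$ meets only finitely many $Z_\beta$. Thus $\pi(W)$ is finite, and the closed subset $W$ of $X\cons$ is compact. Since $\cP$ is prime, the closed sets $\supp E\cap W$ with $E\notin\cP$ have the finite intersection property. They have a common point $x$, and then $\cP=\cP_x$.

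By Proposition~\ref{prop ext}, every quasi-compact open set $U$ is the complement of a support. So our map is a homeomorphism. By the same proposition, every map from a perfect complex to a complex acyclic on $U$ factors through $\Perf(X)_U$. This is the standard criterion \cite[Lemma 4.7.1]{Krause} for the functor of Verdier quotients
\[
\Perf(X)/\Perf(X)_U\longrightarrow\Dqc(U)
\]
to be fully faithful. The presheaf therefore takes the value $\cO_X(U)$ on $U$, compatibly with restriction.
\end{proof}

\subsection{A separated counterexample}

\begin{proposition}\label{prop punctured}
Let $k$ be a field, $\kappa$ an uncountable set, and $X$ the complement of the origin in $\mathbb A^\kappa=\Spec k[x_i\mid i\in\kappa]$. Then restriction $\Perf(\mathbb A^\kappa)\to\Perf(X)$ is an equivalence, although $X$ is not quasi-compact.
\end{proposition}

\begin{proof}
Assume $\N\subset\kappa$, and put $U_n=D(x_1)\cup\dots\cup D(x_n)$ and $U=\bigcup U_n$. The local cohomology of $\cO$ along $V(x_1,\dots,x_n)$ vanishes in degrees less than $n$. Passing to the limit over $n$ gives $\cO\simeq j_*\cO_U$ for $j\colon U\to\mathbb A^\kappa$. Hence restriction to $U$ is fully faithful on perfect complexes, both from $\mathbb A^\kappa$ and from $X$. It remains to see that $E|_U$ extends to $\mathbb A^\kappa$ for every $E\in\Perf(X)$.

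Perfect complexes on $U_n$ and maps between them are defined over finitely many variables \cite[3.20]{TT}. So there are a countable set $\N\subset I\subset\kappa$, with projection $p\colon\mathbb A^\kappa\to\mathbb A^I$, and a compatible system of perfect complexes on the open sets $p(U_n)$ which pulls back to the system $(E|_{U_n})$. Choose $l\notin I$. Setting $x_l=1$ and the other variables outside $I$ to zero gives a section $s\colon\mathbb A^I\to X$ of $p$. The complex $E'=p^*s^*E$ is perfect on $\mathbb A^\kappa$, and we obtain compatible isomorphisms $E'|_{U_n}\simeq E|_{U_n}$. By the Milnor sequence they come from an isomorphism on $U$.
\end{proof}

\section{Reconstruction from the unbounded derived category}

In this section $X$ is an arbitrary scheme. We call a notion \emph{intrinsic} if it can be expressed in terms of the tensor triangulated category $\Dqc(X)$.

\subsection{Rings and points}

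By a \emph{ring} in $\Dqc(X)$ we mean a commutative monoid. For an affine morphism $f\colon Y\to X$, the ring $f_*\cO_Y$ has support $f(Y)$.

\begin{lemma}\label{lem ring}
Let $A$ be a ring in $\Dqc(X)$.
\begin{enumerate}
\item The support of $A$ is closed in $X\cons$, and it is empty only if $A=0$.
\item If the open set $j\colon U\to X$ contains $\supp A$, then $A\simeq j_*j^*A$, and $A\otimes F=0$ whenever $F|_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All statements are local, so let $X=\Spec R$. The residue field at $\mathfrak p$ is the filtered colimit of the rings $(R/I)_f$, with $I\subset\mathfrak p$ finitely generated and $f\notin\mathfrak p$. If the unit of $A\otimes k(\mathfrak p)$ vanishes, so does that of some $A\otimes(R/I)_f$, and $\supp A$ misses $V(I)\cap D(f)$. If $\supp A$ is empty, the unit $\one\to A$ is tensor nilpotent by (T4), hence zero. This proves (1).

By (1) there is an open set $U_0=D(g_1)\cup\dots\cup D(g_r)$ with $\supp A\subset U_0\subset U$. Let $j_0$ be its inclusion. The Koszul complex $C$ of the $g_i$ is a ring and $A\otimes C$ has empty support, so $A\otimes C=0$. The fibre of $\one\to j_{0*}\one$ lies in $\Loc(C)$. Therefore $A\simeq A\otimes j_{0*}\one\simeq j_{0*}j_0^*A$, and (2) follows.
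\end{proof}

As in stable homotopy theory, a \emph{field} is a non-zero ring $K$ such that every $K\otimes F$ is a sum of shifts of $K$; a similar notion is used in~\cite{Bhatt}. Each $k(x)$ is a field. If $K$ is any field, choose $x\in\supp K$. Then $K\otimes k(x)$ is a non-empty sum of shifts of $K$, and also of $k(x)$. So $K\otimes F=0$ if and only if $x\notin\supp F$. In particular $x$ is unique, and we call $K$ a field \emph{at} $x$.

Thus the points of $X$ are the classes of fields under the relation $K\otimes K'\neq0$, and supports are intrinsic. If $K$ is a field at $x\in U$, then $\End(K)=\End(K|_U)$ by Lemma~\ref{lem ring}. So $f\in\cO_X(U)$ acts on $K$. It acts by zero if $f(x)=0$, and invertibly otherwise.

\begin{lemma}\label{lem cons}
The closed subsets of $X\cons$ are the intersections of supports of rings.
\end{lemma}

\begin{proof}
Let $C=V(g_1,\dots,g_r)\subset V$ with $V$ affine open. Let $Y_i$ be the reduced closure in $X\times\mathbb A^1$ of the closed subset $\{g_iT=1\}$ of $V\times\mathbb A^1$. The disjoint union of $(X\setminus V)_{\mathrm{red}}$ and the $Y_i$ is affine over $X$ with image $X\setminus C$. So $X\setminus C$ is the support of a ring, and we conclude by Lemma~\ref{lem ring}.
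\end{proof}

\subsection{The Zariski frame}

For distinct points $x,y$, write $x\to y$ if there are a ring $A$ with support $\{x,y\}$ and a field $K$ at $x$ such that
\[
\Hom(\one,A)\longrightarrow\Hom(\one,A\otimes K)
\]
is injective. This relation is intrinsic.

\begin{lemma}\label{lem spec}
If $x\to y$, then $y$ is a specialization of $x$. If $y\neq x$ is a specialization of $x$ with no point strictly in between, then $x\to y$.
\end{lemma}

\begin{proof}
Let $A$ have support $\{x,y\}$, let $K$ be a field at $x$, and suppose that $y$ is not a specialization of $x$. We use Lemma~\ref{lem ring} to find a non-zero element of the kernel.

If $x$ is a specialization of $y$, take an affine open set $V\ni x$ and $f\in\cO_X(V)$ with $f(x)=0\neq f(y)$. The element $f\cdot1$ of $H^0(V,A)=\Hom(\one,A)$ is non-zero in $A\otimes k(y)$ and zero in $A\otimes K$.

Otherwise there are open sets $V\ni x$ and $V'\ni y$, each missing the other point. Then $A$ vanishes on $V\cap V'$, so $\Hom(\one,A)=H^0(V,A)\times H^0(V',A)$. The element $(0,1)$ is non-zero and vanishes in $\Hom(\one,A\otimes K)=H^0(V,A\otimes K)$.

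For the second statement, let $D$ be the local ring at $y$ of the integral subscheme $\overline{\{x\}}$. It has two primes, so all its open subschemes are affine and $\Spec D\to X$ is an affine morphism. Take for $A$ the direct image of $D$, and $K=k(x)$. The map in question is the inclusion $D\to k(x)$.
\end{proof}

Immediate specializations need not generate the specialization order. Together with the constructible topology, however, they are enough.

\begin{proposition}\label{prop zar}
A subset $W\subset X$ is a quasi-compact Zariski open set if and only if it is open and quasi-compact in $X\cons$, and $x\to y$ with $y\in W$ implies $x\in W$.
\end{proposition}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem spec}. Assume they hold. Then $W=W_1\cup\dots\cup W_r$, with $W_i$ Zariski closed in an affine open set $V_i$. It suffices to show that $W$ is stable under generization.

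Suppose $y\in W$ has a generization $x\notin W$, and choose a maximal chain of primes from $x$ to $y$ in $\cO_{X,y}$. Let $a$ be the union of the members of the chain that are not in $W$. Since $X\setminus W$ is closed in $X\cons$, we have $a\notin W$. The members strictly containing $a$ lie in $W$; let $b$ be their intersection.

One of the $W_i$ contains a coinitial set of these members. The open set $V_i$ contains their generization $b$, and in $\cO_X(V_i)$ the prime $b$ is their intersection. So $b\in W_i$, and $a\neq b$. By maximality of the chain there is no prime strictly between $a$ and $b$. Hence $a\to b$, and $a\in W$, a contradiction.
\end{proof}

\subsection{The structure sheaf}

\begin{theorem}\label{thm big}
Let $X$ and $Y$ be schemes and $\Phi\colon\Dqc(X)\to\Dqc(Y)$ a tensor triangulated equivalence. There is a unique homeomorphism $\phi\colon X\to Y$ with $\supp\Phi F=\phi(\supp F)$ for all $F$. If $X$ is quasi-separated, or if $X$ and $Y$ are reduced, then $\phi$ underlies an isomorphism of schemes.
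\end{theorem}

\begin{proof}
Points and supports are intrinsic. By Lemma~\ref{lem cons} and Proposition~\ref{prop zar}, so is the Zariski topology. This gives $\phi$.

Suppose $X$ is quasi-separated. This is a topological property, so $Y$ shares it. Let $j\colon U\to X$ be a quasi-compact open set. Then $F|_U=0$ if and only if $A\otimes F=0$ for all rings $A$ with support in $U$. One direction is Lemma~\ref{lem ring}, and for the other we take $A=j_*\cO_U$. So the kernel of $j^*$ is intrinsic, and $\cO_X(U)$ is the endomorphism ring of $\one$ in the quotient by this kernel. This description is compatible with restriction.

Suppose now that $X$ is reduced; we use a variant of Deligne's formula for sections over an open set $U$. Choose a field $K_x$ at each point. The ring homomorphism
\[
\cO_X(U)\longrightarrow\prod_{x\in U}\End(K_x)
\]
is injective, and it suffices to describe its image intrinsically. Let $A$ be a ring with support disjoint from $U$, let $s\colon J\to\one$ be the fibre of its unit, and let $a\colon J\to\one$ be any map. Since $s$ is invertible over $U$, the family $\big((a\otimes K_x)(s\otimes K_x)^{-1}\big)_{x\in U}$ is the image of a function on $U$.

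Every $f\in\cO_X(U)$ arises in this way. Let $J\subset\cO_X\oplus\cO_X$ be the sheaf of pairs $(g,h)$ with $h(x)=f(x)g(x)$ for $x\in U$ and $g(x)=h(x)=0$ for $x\notin U$. If $(g,h)/b^n$ is a section of $J$ over a principal open subset $D(b)$ of an affine open set $V$, then $(bg,bh)$ is a section over $V$. So $J$ is quasi-coherent. The first projection $s$ is injective, and invertible over $U$. Take $A=\cO_X/s(J)$, and let $a$ be the second projection.
\end{proof}

\subsection{Meets of localizing subcategories}

For a ring $R$, the Zariski frame is realized in~\cite{KP} by the subcategories $\Loc(R_f\mid f\in I)$ of $D(R)$. The meet of those attached to $I$ and $J$ is generated by the $R_{fg}$ with $f\in I$ and $g\in J$. It is shown there to be the intersection when $I$ or $J$ is finitely generated. This fails in general. The example uses a graded dual, in the spirit of Dwyer and Palmieri~\cite{DP}.

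\begin{proposition}\label{prop meet}
Let $k$ be a field and $R=k[x_i,y_j\mid i,j\geq1]/((x_iy_j)^{i+j})$. The meet of $\Loc(R_{x_i}\mid i\geq1)$ and $\Loc(R_{y_j}\mid j\geq1)$ is zero, but their intersection is not.
\end{proposition}

\begin{proof}
The meet is zero because each $x_iy_j$ is nilpotent. Grade $R$ by the free abelian group on the variables, and write ${}^*$ for the graded $k$-dual. For a finite set $\sigma$ of indices, put $R_\sigma=R[x_i^{-1}\mid i\in\sigma]$. Consider the dual \v Cech complex
\[
\cdots\to\bigoplus_{|\sigma|=2}R_\sigma^*\to\bigoplus_{|\sigma|=1}R_\sigma^*\to R^*\to0 .
\]
Given a multidegree $d$, choose $i$ larger than all its exponents, such that $x_i$ does not occur in $d$. Then $(R_\sigma)_d\to(R_{\sigma\cup\{i\}})_d$ is bijective for all $\sigma$. So each homogeneous part of the complex is the cone of an isomorphism, and the complex is exact. Thus $R^*$ has a resolution by sums of modules over the rings $R_{x_i}$, and lies in the first subcategory. By symmetry it lies in the second.
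\end{proof}

\section{Failure of reconstruction for general schemes}

Fix a field $k$. In this section derived categories are $\infty$-categories, and \emph{lax monoidal} means lax symmetric monoidal.

\subsection{A coherent derivation}

Let $Q$ be the poset of equivalence relations on $\N=\{0,1,2,\dots\}$ that are generated by finitely many pairs. Its least element is denoted $\bot$. Put $S(q)=\N/q$. Let $\widetilde Q$ be the poset of pairs $(q,s)$ with $s\in S(q)$, where $(q,s)\leq(q',s')$ if $q\leq q'$ and $s\subset s'$. Let $\rho\colon\widetilde Q\to Q$ be the projection, and put $o=(\bot,\{0\})$.

Let $N(q)$ be the space of finitely supported functions $\N\to k$ that are constant on the classes of $q$. It is contravariant in $q$. For a functor $G\colon Q\to D(k)$, we write $N\otimes_QG$ for the derived tensor product, computed by the bar complex.

\begin{lemma}\label{lem comb}
For every finite set $I$, the complex $N\otimes_Qk[S^I]$ has homology only in degree zero. The map $f\otimes[s]\mapsto(f,f\circ s)$ identifies this homology with $N(\bot)\oplus k^I$.
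\end{lemma}

\begin{proof}
For a tuple $\mathbf s=(s_0,\dots,s_p)$ of maps $I\to\N$, let $q(\mathbf s)$ be the relation generated by the pairs $(s_a(j),s_b(j))$. The $p$-simplices of the \v Cech nerve of $\N^I\to S(q)^I$ are the $\mathbf s$ with $q(\mathbf s)\leq q$. Its chain complex thus resolves $k[S^I]$ by sums of representable functors. So $N\otimes_Qk[S^I]$ is computed by $C_p=\bigoplus_{\mathbf s}N(q(\mathbf s))$, with the alternating sum of the face maps as differential. We write $(\mathbf s;f)$ for its generators. The map $\varepsilon(s;f)=(f,f\circ s)$ kills boundaries, and indicator functions of points show that it is onto.

Let $K\subset\N$ be finite, and consider the subcomplex in which $\mathbf s$ takes values in $K$ and $f$ is supported in $K$. Choose injections $v,w\colon I\to\N\setminus K$ with disjoint images. For a generator $(\mathbf s;f)$, let $f^\sharp$ take the value $f(s_0(j))$ at $v(j)$ and vanish elsewhere. It is unchanged on passing to faces of $\mathbf s$. Put
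\[
h(\mathbf s;f)=(v,\mathbf s;f+f^\sharp)-(w,\mathbf s;f^\sharp).
\]
Both functions are constant on the required classes. We have $dh+hd=\mathrm{id}$ in positive degrees. In degree zero,
\[
(s;f)-dh(s;f)=(v;f+f^\sharp)-(w;f^\sharp),
\]
which is a linear function of $\varepsilon(s;f)$. Every chain lies in such a subcomplex. Hence the cycles of positive degree and the elements of $\ker\varepsilon$ are boundaries.
\end{proof}

Give $\mathcal A=\operatorname{Fun}(Q,D(k))$ the pointwise tensor product. The functor
\[
T(G)=G(\bot)\oplus(N\otimes_QG)
\]
is lax monoidal as a trivial square-zero extension: the first summand acts on the second through the maps $G(\bot)\to G(q)$, and two elements of the second summand multiply to zero. With bar complexes this structure is strict. Let $\chi\in N(\bot)$ be the indicator function of $1\in\N$.

\begin{proposition}\label{prop der}
There is a transformation of lax monoidal functors from $\mathcal A$ to spectra
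\[
\partial\colon\lim_{\widetilde Q}\rho^*G\longrightarrow T(G)
\]
whose projection to $G(\bot)$ is, as a lax monoidal transformation, evaluation at $o$. On homotopy groups its second component is $m\mapsto\chi\otimes(m_1-m_2)$, where $m_i$ is the value of $m$ at $(\bot,\{i\})$.
\end{proposition}

\begin{proof}
We use two general facts, enlarging the universe if necessary. First, $\Omega^\infty$ identifies exact lax monoidal functors from $\mathcal A$ to spectra with left exact lax monoidal functors to spaces; see \cite{Nikolaus} and \cite[6.2.4]{HA}. Second, lax monoidal functors to spaces are the commutative algebras for Day convolution, and left Kan extension along a symmetric monoidal functor is symmetric monoidal; see \cite{Glasman} and \cite[\S3]{Nikolaus}.

Apply the second fact to the symmetric monoidal functor
\[
c\colon(\mathrm{Fin}^{\mathrm{op}},\sqcup)\to\mathcal A,\qquad c(I)=k[S^I].
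\]
For a lax monoidal functor $H$ to spaces, lax monoidal maps $c_!(*)\to H$ are the same as lax monoidal maps $*\to Hc$. If the spaces $Hc(I)$ are discrete, these are just the families $\gamma_I\in Hc(I)$ which are natural in $I$ and satisfy $\gamma_\emptyset=1$ and $\gamma_{I\sqcup J}=\gamma_I\gamma_J$.

For $H=\Omega^\infty\lim\rho^*$ the spaces are discrete, and we take for $\gamma_I$ the diagonal section $(q,s)\mapsto[s,\dots,s]$. The resulting map $c_!(*)\to H$ is an equivalence. Indeed, $*$ is corepresented by the one-element set, so $c_!(*)$ is corepresented by $k[S]$; and $H$ is corepresented by $\rho_!k=k[S]$, with this same universal element.

For $H=\Omega^\infty T$, Lemma~\ref{lem comb} shows that $Hc(I)$ is the set $k[\N^I]\oplus N(\bot)\oplus k^I$. Put
\[
\gamma_I=\big([0,\dots,0],\,0,\,(1,\dots,1)\big).
\]
This is natural in $I$. The product of $(f,a)\in N(\bot)\oplus k^I$ with $[s]\in k[\N^J]$ is $(f,(a,f\circ s))$. Taking $f=0$ gives $\gamma_I\gamma_J=\gamma_{I\sqcup J}$. This family defines $\partial$. Its first component is the family defining evaluation at $o$. For a one-element set $I$, its second component is the class of $\chi\otimes([1]-[2])$, and the formula follows by the Yoneda lemma.
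\end{proof}

\subsection{Two schemes}

In this subsection tensor products are underived. Let $\Omega$ be the set of subsets of $\N$, and let $\Omega_q$ consist of those which are not unions of $q$-classes. Then $\Omega_{q\vee q'}=\Omega_q\cup\Omega_{q'}$, and $\Omega_q\subset\Omega_{q'}$ if and only if $q\leq q'$.

Let $P$ be the $k$-algebra of the monoid of bounded functions $d\colon\Omega\to\N$, with monomials $x^d$. It is a domain. Let $\fm$ be the maximal ideal spanned by the $x^d$ with $d\neq0$. Let $g_q$ and $t$ be the monomials given by the indicator functions of $\Omega_q$ and $\Omega$. We write $g_{ij}$ for $g_q$ when $q$ is generated by $(i,j)$, and we put $P_q=P[1/g_q]$.

Let $E$ be the quotient of $P[1/t]$ by the span of the $x^d$ for which $d$ takes some positive value. For $n\geq1$ define two $P$-modules and a ring:
\begin{itemize}
\item $L_n\subset N(\bot)\otimes_kE$ is the sum over $q\in Q$ of the images of $N(q)\otimes_kt^{-n}P_q$;
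\item $C_n$ has generators $e_i$, $i\in\N$, and relations $g_{ij}^{n+1}(e_i-e_j)=0$ for $i\neq j$;
\item $R_n=(P\oplus L_n)\otimes_P(P\oplus C_n)$ is the tensor product of the trivial square-zero extensions.
\end{itemize}
For $q\neq\bot$, every element of $L_n$ is killed by a power of $g_q$. The element $\lambda=\chi\otimes x^0\in L_n$ is killed by $\fm$.

\begin{lemma}\label{lem nonzero}
The element $\lambda(e_1-e_2)$ of $L_n\otimes_PC_n$ is not zero.
\end{lemma}

\begin{proof}
For $y\in L_n$, let $y_0\in N(\bot)$ be the coefficient of $x^0$. We claim that $y\otimes e_i\mapsto y_0(i)$ is a well-defined $k$-linear form. Let $y=f\otimes x^d$, with $f\in N(q)$ and $d\geq-n$ outside $\Omega_q$. If $(g_{ij}^{n+1}y)_0\neq0$, then $x^d=g_{ij}^{-n-1}$. This forces $(i,j)\in q$, so that $f(i)=f(j)$. The form thus respects the relations, and its value on $\lambda(e_1-e_2)$ is $1$.
\end{proof}

Put $A=P[\xi]/(\xi^2)$, $Y_n=\Spec R_n$ and $U=\coprod Y_n$. For a $P$-algebra map $\alpha\colon A\to\prod R_n$, let $V(\alpha)$ be the spectrum of
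\[
B(\alpha)=\Big\{(a,r)\in A\times\prod R_n\ \Big|\ r_n=\alpha(a)_n\text{ for almost all }n\Big\}.
\]
It contains $U$ as an open subscheme, with closed complement $\Spec A$. For $g\in P$, the ring $B(\alpha)[1/g]$ is given by the same construction applied to $A[1/g]\to\prod R_n[1/g]$. Define
\[
\alpha_i(\xi)_n=e_i,\qquad\alpha_0'(\xi)_n=e_0+\lambda(e_1-e_2).
\]

The maps $\alpha_i$ and $\alpha_j$ agree in each $R_n[1/g_{ij}]$. So the open subschemes $U\cup D(g_{ij})$ of $V_i=V(\alpha_i)$ and $V_j=V(\alpha_j)$ are canonically identified. Since $D(g_{ij})\cap D(g_{jl})\subset D(g_{il})$, these identifications form a gluing datum. Let $X$ be obtained by gluing all the $V_i$ in this way, and attaching along $U$ one more copy $V_*$ of $V(\alpha_0)$.

The maps $\alpha_0$ and $\alpha_0'$ agree in each $R_n[1/g_q]$ with $q\neq\bot$. So $V_0$ and $V(\alpha_0')$ share the open subscheme
\[
V_0^\circ=U\cup\bigcup_{q\neq\bot}D(g_q).
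\]
Let $X^\circ\subset X$ be the union of $V_0^\circ$, $V_*$ and the $V_i$ with $i\geq1$. Then $X$ is obtained by gluing $V_0$ to $X^\circ$ along $V_0^\circ$. Let $X'$ be obtained by gluing $V(\alpha_0')$ instead.

\begin{proposition}\label{prop noniso}
The schemes $X$ and $X'$ are not isomorphic.
\end{proposition}

\begin{proof}
In both schemes, the connected components are the $Y_n$, the set $Z_*=V_*\setminus U$, and the irreducible union of the other copies of $\Spec A$. Only the $Y_n$ are open. Only the last component fails to be quasi-compact, since in each of those copies the point over $\fm$ lies in a single chart. So an isomorphism would preserve $U$, $Z_*$ and $V_*$.

The identity of $U$ extends to a morphism $V_*\to X\setminus Z_*$, namely the identification of $V_*$ with $V_0$. Suppose that it also extends to $\psi\colon V_*\to X'\setminus Z_*$. Then $\psi$ maps a neighbourhood of the point of $Z_*$ over $\fm$ into a chart $V(\alpha)$, with $\alpha\in\{\alpha_0',\alpha_1,\alpha_2,\dots\}$. Near this point $\psi^*\xi$ is a quotient of two elements of $B(\alpha_0)$, the denominator being a unit in $A_\fm$. Restricting to $Y_n$ for large $n$, we find
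\[
\alpha(\xi)_n\in P_\fm+P_\fm e_0\quad\text{in }(R_n)_\fm .
\]
This is false for $\alpha=\alpha_i$ with $i\geq1$, because the $e_j$ form a basis of $C_n/\fm C_n$. It is false for $\alpha_0'$, because $\lambda(e_1-e_2)$ is killed by $\fm$ and so, by Lemma~\ref{lem nonzero}, is non-zero in the summand $(L_n\otimes_PC_n)_\fm$.
\end{proof}

\subsection{The gluing functor}

For $F\in\cD(X^\circ)$ and an open set $O\subset X^\circ$, put
\[
F\{O\}=\colim_m\Gamma\big(O\setminus(Y_1\cup\dots\cup Y_m),F\big).
\]
This is the cone of $\bigoplus_n\Gamma(O\cap Y_n,F)\to\Gamma(O,F)$. It is contravariant in $O$ and lax monoidal in $F$.

For $(q,s)\in\widetilde Q$, let $O_{q,s}=X^\circ\cap V_i\cap D(g_q)$, which is independent of $i\in s$. This open set is affine except for $O_o=V_0^\circ$. Omitting $F$ from the notation, define
\[
M(q,s)=F\{O_{q,s}\},\qquad\Psi(q)=F\{U\cap D(g_q)\},\qquad\Theta=M(o).
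\]
Restriction gives a lax monoidal transformation $M\to\rho^*\Psi$. For $(q,s)\neq o$, the module $M(q,s)$ is the pullback of $F$ to the closed subscheme $\Spec A[1/g_q]$ of $O_{q,s}$. So the transition maps of $M$ away from $o$ are localizations.

Write $[0]$ for the class of $0$, and put $M^>=\lim_{q\neq\bot}M(q,[0])$ and $\Psi^>=\lim_{q\neq\bot}\Psi(q)$. Then
\begin{equation}\label{eq theta}
\Theta\simeq\Psi(\bot)\times_{\Psi^>}M^> .
\end{equation}
Indeed, the fibre of $F\{O\}\to F\{O\cap U\}$ equals that of $\Gamma(O,F)\to\Gamma(O\cap U,F)$, so it is a sheaf in $O$ which vanishes on $U$. The sets $O_{q,[0]}$ with $q\neq\bot$ cover $V_0^\circ\setminus U$, and their intersections correspond to joins in $Q$. Thus \eqref{eq theta} is descent for this sheaf.

Restricting functions from $V_0$ and from $V(\alpha_0')$ gives two ring maps $\beta,\beta'\colon A\to\pi_0\Theta(\one)$. As $\Theta(\one)$ has no homotopy in positive degrees, they lift uniquely to maps of $E_\infty$-rings. Each makes $\Theta$ a lax monoidal functor to $D(A)$.

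\begin{lemma}\label{lem glue}
The symmetric monoidal $\infty$-category $\cD(X)$ is equivalent to that of triples $(F,H,v)$, where $F\in\cD(X^\circ)$, $H\in D(A)$, and $v\colon H\to\Theta(F)$ is $A$-linear with respect to $\beta$ and induces equivalences $H[1/g_q]\to M(q,[0])$ for all $q\neq\bot$. The same holds for $X'$ and $\beta'$.
\end{lemma}

\begin{proof}
Let $B=B(\alpha_0)$ and $I=\bigoplus R_n$. The ring $A=B/I$ is a filtered colimit of localizations of $B$ at idempotents, and $A\otimes_B\Gamma(V_0^\circ,F)=\Theta(F)$.

By descent and adjunction, $\cD(X)$ is the category of triples consisting of $F$, an object $\widetilde H\in D(B)$, and a map $\tilde v\colon\widetilde H\to\Gamma(V_0^\circ,F)$ whose adjoint is an equivalence on $V_0^\circ$. The adjoint is an equivalence on $U$ exactly when $I\otimes_B\tilde v$ is an equivalence. Maps $\tilde v$ with this property correspond to $A$-linear maps $v\colon H\to\Theta(F)$, through the inverse constructions
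\[
H=A\otimes_B\widetilde H,\qquad\widetilde H=H\times_{\Theta(F)}\Gamma(V_0^\circ,F).
\]
For such a map, the adjoint is an equivalence on the affine scheme $O_{q,[0]}$ if and only if it becomes one after applying $A\otimes_B-$. This is the stated condition. The equivalence is symmetric monoidal, because $F$ and $H$ are symmetric monoidal functors on $\cD(X)$ and $v$ is a lax monoidal transformation. The proof for $X'$ is identical.
\end{proof}

\subsection{The equivalence}

\begin{proposition}\label{prop sigma}
The lax monoidal functor $\Theta$ from $\cD(X^\circ)$ to spectra has an automorphism $\sigma$ over $M^>$ with $\sigma\beta=\beta'$.
\end{proposition}

\begin{proof}
\emph{Step 1: applying the derivation.} The diagram $M[1/t]$ sends all arrows of $\widetilde Q\setminus\{o\}$ to equivalences. This poset and its subposet of elements above $o$ are both filtered, so the limits over them agree. As $o$ is minimal, the projection $\lim_{\widetilde Q}(M[1/t])\to\Theta[1/t]$ is an equivalence. By Proposition~\ref{prop der} we obtain lax monoidal maps
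\[
\Theta\to\lim_{\widetilde Q}(M[1/t])\to\lim_{\widetilde Q}\rho^*(\Psi[1/t])\xrightarrow{\ \partial\ }T(\Psi[1/t]).
\]
The projection of the composite to $\Psi(\bot)[1/t]$ is induced by the restriction $\Theta\to\Psi(\bot)$. So this restriction lifts to a lax monoidal map
\begin{equation}\label{eq lift}
\Theta\to\Psi(\bot)\times_{\Psi(\bot)[1/t]}T(\Psi[1/t])=\Psi(\bot)\oplus\big(N\otimes_Q\Psi[1/t]\big).
\end{equation}

\emph{Step 2: changing coefficients.} Put $\bar L=\prod L_n/\bigoplus L_n$, and define $\bar R$ in the same way. Let $\bar P$ and $\bar P_q$ be obtained likewise from the constant sequences $P$ and $P_q$. Then $\bar P_q$ is the localization of $\bar P$ at the set of all sequences $(g_q^{a_n})_n$. The same formula holds for sequences of modules, so on homotopy groups we see that
\[
\Psi(\bot)\otimes_{\bar P}\bar P_q\simeq\Psi(q),\qquad\text{and}\qquad\bar L\otimes_{\bar P}\bar P_q=0\ \text{ for }q\neq\bot .
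\]
By the definition of $L_n$, there are $\bar P$-linear maps
\[
N(q)\otimes_k\bar P_q[1/t]\to\bar L,\qquad f\otimes(p_n)_n/t^b\mapsto(f\otimes t^{-b}p_n)_{n\geq b}.
\]
They are compatible as $q$ varies, so they define $N\otimes_Q\bar P_\bullet[1/t]\to\bar L$. This map sends $\chi\otimes1$ to $\lambda$.

Put $\Psi^+=\Psi\otimes_{\bar P}(\bar P\oplus\bar L)$. Tensoring the last map with $\Psi(\bot)$ gives a map of trivial square-zero extensions from the target of \eqref{eq lift} to $\Psi^+(\bot)$. It is lax monoidal in the $\bar P$-module $\Psi(\bot)$, strictly so on K-flat complexes. We have thus lifted the restriction $\Theta\to\Psi(\bot)$ to a lax monoidal map $\Theta\to\Psi^+(\bot)$.

\emph{Step 3: definition of $\sigma$.} There are two lax monoidal maps $p,\mu\colon\Psi^+\to\Psi$. The first is the projection, and the second is multiplication through $\bar P\oplus\bar L\to\bar R$. They have a common section $\iota$, which is an equivalence at every $q\neq\bot$. Using $\iota$ to map $M^>$ to $\lim_{q\neq\bot}\Psi^+(q)$, form
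\[
\Theta^+=\Psi^+(\bot)\times_{\lim_{q\neq\bot}\Psi^+(q)}M^> .
\]
By \eqref{eq theta}, $p$ and $\mu$ induce lax monoidal maps $\Theta^+\to\Theta$ over $M^>$, and $p$ identifies $\Theta^+$ with $\Theta\times_{\Psi(\bot)}\Psi^+(\bot)$. So the lift of Step 2 is a section $\Theta\to\Theta^+$ of $p$. Let $\sigma$ be its composite with $\mu$.

\emph{Step 4: invertibility.} As a spectrum, $\Theta^+=\Theta\oplus(\Psi(\bot)\otimes_{\bar P}\bar L)$, and the section has the form $(\mathrm{id},\delta)$. Hence $\sigma=\mathrm{id}+\nu$, where $\nu=\mu\delta$ has zero composite with $\Theta\to M^>$. By Proposition~\ref{prop der}, for $\theta\in\pi_*\Theta$ the element $\delta(\theta)$ is determined by the images of $\theta$ in $M(\bot,\{1\})[1/t]$ and $M(\bot,\{2\})[1/t]$. Both modules are identified with $M(q,[0])[1/t]$, for any $q$ relating $0$, $1$ and $2$. So $\delta(\theta)$ depends only on the image of $\theta$ in $\pi_*M^>$. Therefore $\nu^2=0$ on homotopy groups, and $\sigma$ is an equivalence.

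\emph{Step 5: the effect on functions.} By \eqref{eq theta}, $\pi_0\Theta(\one)$ embeds in $\bar R\times\pi_0M^>(\one)$. The maps $\beta$, $\beta'$ and $\sigma\beta$ have the same second component. The first components of $\beta$ and $\beta'$ are $\alpha_0$ and $\alpha_0'$. For $\theta=\beta(a)$, the element $m_i$ of Proposition~\ref{prop der} is $\alpha_i(a)$. So the first component of $\sigma\beta(a)$ is
\[
\alpha_0(a)+\lambda\big(\alpha_1(a)-\alpha_2(a)\big)=\alpha_0'(a).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm counter}
The schemes $X$ and $X'$ are not isomorphic, but $\cD(X)$ and $\cD(X')$ are equivalent as symmetric monoidal stable $\infty$-categories. In particular, $\Dqc(X)\simeq\Dqc(X')$ as tensor triangulated categories.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop noniso}. By Proposition~\ref{prop sigma}, $\sigma$ is an equivalence between the two lax monoidal functors $\cD(X^\circ)\to D(A)$ defined by $\beta$ and $\beta'$. Since it lies over $M^>$, the assignment $(F,H,v)\mapsto(F,H,\sigma v)$ preserves and reflects the condition in Lemma~\ref{lem glue}. It is therefore a symmetric monoidal equivalence $\cD(X)\simeq\cD(X')$.
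\end{proof}

\begin{thebibliography}{99}

\bibitem{Balmer02}
P.~Balmer. Presheaves of triangulated categories and reconstruction of schemes. {\em Math. Ann.}, 324:557--580, 2002.

\bibitem{Balmer05}
P.~Balmer. The spectrum of prime ideals in tensor triangulated categories. {\em J. Reine Angew. Math.}, 588:149--168, 2005.

\bibitem{Bhatt}
B.~Bhatt. Algebraization and Tannaka duality. {\em Camb. J. Math.}, 4:403--461, 2016.

\bibitem{Brandenburg}
M.~Brandenburg. Rosenberg's reconstruction theorem. {\em Expo. Math.}, 36:98--117, 2018. arXiv:1310.5978.

\bibitem{BKS}
A.~B. Buan, H.~Krause, and {\O}.~Solberg. Support varieties: an ideal approach. {\em Homology Homotopy Appl.}, 9:45--74, 2007.

\bibitem{Ched}
A.~Chedalavada. Affineness and reconstruction in higher Zariski geometry. arXiv:2510.16964, 2025.

\bibitem{DP}
W.~G. Dwyer and J.~H. Palmieri. The Bousfield lattice for truncated polynomial algebras. {\em Homology Homotopy Appl.}, 10:413--436, 2008.

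\bibitem{Glasman}
S.~Glasman. Day convolution for $\infty$-categories. {\em Math. Res. Lett.}, 23:1369--1385, 2016.

\bibitem{Hopkins}
M.~J. Hopkins. Global methods in homotopy theory. In {\em Homotopy theory (Durham, 1985)}, London Math. Soc. Lecture Note Ser. 117, pages 73--96, 1987.

\bibitem{KP}
J.~Kock and W.~Pitsch. Hochster duality in derived categories and point-free reconstruction of schemes. {\em Trans. Amer. Math. Soc.}, 369:223--261, 2017. arXiv:1305.1503.

\bibitem{Krause}
H.~Krause. Localization theory for triangulated categories. In {\em Triangulated categories}, London Math. Soc. Lecture Note Ser. 375, pages 161--235, 2010.

\bibitem{HA}
J.~Lurie. {\em Higher Algebra}. 2017.

\bibitem{NeemanChrom}
A.~Neeman. The chromatic tower for $D(R)$. {\em Topology}, 31:519--532, 1992.

\bibitem{NeemanTTY}
A.~Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. {\em Ann. Sci. \'Ecole Norm. Sup.}, 25:547--566, 1992.

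\bibitem{Nikolaus}
T.~Nikolaus. Stable $\infty$-operads and the multiplicative Yoneda lemma. arXiv:1608.02901, 2016.

\bibitem{Rouquier}
R.~Rouquier. Dimensions of triangulated categories. {\em J. K-Theory}, 1:193--256, 2008.

\bibitem{Stacks}
The Stacks Project Authors. {\em The Stacks Project}.

\bibitem{Thomason}
R.~W. Thomason. The classification of triangulated subcategories. {\em Compositio Math.}, 105:1--27, 1997.

\bibitem{TT}
R.~W. Thomason and T.~Trobaugh. Higher algebraic $K$-theory of schemes and of derived categories. In {\em The Grothendieck Festschrift, Vol.~III}, Progr. Math. 88, pages 247--435, 1990.

\end{thebibliography}

\end{document}
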